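# On the Weyl problem for finite-type $k$-surfaces of arbitrary genus in three-dimensional hyperbolic space.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Fix $0<k<1$. A complete surface of finite area and constant curvature $k-1$, immersed isometrically in $\mathbb H^3$, is called a finite-type $k$-surface. Smith classified these surfaces by their Gauss maps. We study the problem of prescribing their intrinsic geometry instead. We prove that every Riemann surface of genus $g$ and of finite hyperbolic type becomes a finite-type $k$-surface once at most $3g$ further punctures are added, and that $3g$ is optimal for almost every such surface. We also count the solutions: generically, their signed number equals the number of meromorphic functions whose local degrees are the prescribed winding numbers. In genus zero, this determines for every metric exactly which winding numbers occur, and the signed number of isometric immersions is a tensor product multiplicity of $\mathfrak{sl}_2$. In even genus, it yields Castelnuovo's numbers.

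## 1 - Introduction.

**1.1 - Overview.** Weyl's problem asks which abstract surfaces can be realised isometrically as locally convex surfaces in a space form. Throughout this paper, we fix $0<k<1$. A *finite-type $k$-surface* is a complete, connected, immersed surface $(S,e)$ in $\mathbb H^3$ of finite area and of constant extrinsic curvature $k$. By Gauss' equation, its induced metric has curvature $k-1$, so that, up to scale, it is a hyperbolic surface with finitely many cusps.

In [15], [16] and [17], Smith shows that each cusp wraps around a geodesic ray a certain number of times, called its *winding number*, and that these surfaces are classified by marked ramified covers of the Riemann sphere $\hat{\mathbb C}$. This classification is extrinsic. The Riemann surface that appears in it is the one defined by the Gauss map, which in general differs from the one defined by the induced metric. It therefore leaves open the question of *which hyperbolic surfaces occur, and in how many ways*.

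In genus zero, every such surface occurs as the boundary of a convex set, by the theorems of Alexandrov and Pogorelov. In positive genus, no complete locally convex surface bounds a convex set, and the methods of convex geometry do not apply. Our first result holds in every genus. A punctured Riemann surface of hyperbolic type will always be furnished with its unique complete, conformal metric of curvature $k-1$.

**Theorem 1.1.1**

*Let $X$ be a compact Riemann surface of genus $g$, and let $Q\subseteq X$ be a finite set with $2g-2+\#Q>0$. There exists a finite set $P\supseteq Q$ with*
$$\#(P\setminus Q)\le 3g \tag{1.1}$$
*such that $X\setminus P$ admits an isometric immersion into $\mathbb H^3$. For almost every $(X,Q)$, there is no such set with $\#(P\setminus Q)<3g$.*

**Remark 1.1.1.** Here and below, "almost every" refers to Lebesgue measure on Teichmüller space. Theorem 1.1.1 is proven in Section 4.3.

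In particular, every compact Riemann surface of genus $g\geq 2$ is the conformal compactification of a finite-type $k$-surface with at most $3g$ ends.

Theorem 1.1.1 is deduced from a counting formula. Write $Q=\{p_1,\dots,p_\ell\}$, and let $\underline m=(m_1,\dots,m_n)$ be a vector of $n\ge\ell$ positive integers. Consider the following two kinds of object. Each involves a choice of further points $p_{\ell+1},\dots,p_n$ of $X$, with $P:=\{p_1,\dots,p_n\}$ of cardinality $n$.

- A *$k$-realisation of type $\underline m$* of $(X,Q)$ is such a choice, together with an isometric immersion of $X\setminus P$ into $\mathbb H^3$ of winding number $m_i$ at each $p_i$. The immersion is taken up to isometries of $\mathbb H^3$.
- A *meromorphic function of type $\underline m$* on $(X,Q)$ is such a choice, together with a holomorphic map $X\to\hat{\mathbb C}$ of local degree $m_i$ at each $p_i$ and unramified elsewhere. The map is taken up to post-composition with Möbius maps.

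**Theorem 1.1.2**

*Suppose that $n=\ell+3g$. For almost every $(X,Q)$, there are finitely many $k$-realisations of type $\underline m$, each carries a natural sign $\epsilon=\pm1$, and*
$$\sum_{k\text{-realisations of type }\underline m}\epsilon\;=\;\#\{\text{meromorphic functions of type }\underline m\}. \tag{1.2}$$

**Remark 1.1.2.** Theorem 1.1.2 is proven in Section 4.2. The sign is that of the Jacobian of the map which sends a $k$-surface to its conformal type.

The right-hand side of (1.2) is independent of $k$ and belongs to classical enumerative geometry. We now describe two cases where it is known.

**1.2 - Applications I - punctured spheres.** When $g=0$, no punctures are added, and we obtain a complete solution to the existence problem with prescribed winding numbers. Let $V_m$ denote the irreducible representation of $\mathfrak{sl}_2(\mathbb C)$ of dimension $m$, and denote
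$$K(\underline m):=\dim\,(V_{m_1}\otimes\cdots\otimes V_{m_n})^{\mathfrak{sl}_2}. \tag{1.3}$$

**Theorem 1.2.1**

*Let $S$ be a sphere with $n\ge3$ punctures, furnished with a complete metric of finite area and of curvature $k-1$. Then $S$ admits an isometric immersion into $\mathbb H^3$ with winding numbers $m_1,\dots,m_n$ if and only if*
$$\sum_{i=1}^n(m_i-1)=2d-2\quad\text{for some integer } d\ge\max_i m_i. \tag{1.4}$$
*The set of such immersions, up to isometries of $\mathbb H^3$, is compact. For almost every metric it is finite, and its signed cardinality is $K(\underline m)$.*

**Remark 1.2.1.** Theorem 1.2.1 is proven in Section 4.4. The case of embedded surfaces is $\underline m=(1,\dots,1)$, where $K=1$. Since $K(m,m,m,m)=m$, almost every sphere with four cusps has at least $m$ non-congruent isometric immersions with all winding numbers equal to $m$.

**1.3 - Applications II - Castelnuovo's numbers.** Suppose now that $Q$ is empty and that $g$ is even.

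**Theorem 1.3.1**

*Let $g\ge2$ be even. For almost every compact Riemann surface $X$ of genus $g$, there are finitely many pairs $(P,e)$, up to isometries of $\mathbb H^3$, where $P\subseteq X$ has $3g$ elements and $e$ is an isometric immersion of $X\setminus P$ with all winding numbers equal to $2$. Their signed number is*
$$\frac{g!}{(g/2)!\,(g/2+1)!}. \tag{1.5}$$

**Remark 1.3.1.** Theorem 1.3.1 is proven in Section 4.4.

**1.4 - Earlier work.** The realisation of complete planar surfaces as boundaries of convex sets in $\mathbb H^3$ goes back to Alexandrov [1], and the case of ideal polyhedra is due to Rivin [11]. Recent results on existence and uniqueness are those of Luo, Luo & Rao [7] and Zhao [19]. All of these concern embedded surfaces of genus zero.

In higher genus, Schlenker [14] prescribes the metric and the conformal structure at infinity of an *equivariant* immersion of a closed surface, following the work [2] of Bonsante, Mondello & Schlenker. There the holonomy is left free. Here it must be trivial, which accounts for the $3g$ additional punctures. Theorem 1.1.1 may also be compared with the conformal realisation theorems of Garsia [3] for closed surfaces and of Pirola [10] for minimal surfaces of finite total curvature.

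Our proofs use Smith's classification, Labourie's compactness theorem [6], and Wolpert's convexity theorem [18]. The idea of verifying Labourie's hypothesis by an area bound at infinity is in the spirit of Section 4 of [13]. The counting argument is modelled on the theory of pseudocycles (see [9]).

We do not obtain unsigned counts, nor do we prove finiteness for *every* metric. In particular, we do not know whether a finite-type $k$-surface can admit a non-trivial continuous isometric deformation.

**1.5 - Structure.** The paper is organised as follows.

**Section 2 :** We introduce marked Hurwitz spaces and two maps from these spaces into Teichmüller space, one defined by the Gauss map and one by the induced metric. We join these maps by a homotopy.

**Section 3 :** We show that this homotopy can only fail to be proper through the collision of ends.

**Section 4 :** Since collisions occur in real codimension at least two, a generic fibre of the homotopy is a compact cobordism. This yields the theorems stated above.

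## 2 - Hurwitz spaces and induced metrics.

**2.1 - Overview.** We first recall what we need of Smith's theory. Let $(S,e)$ be a finite-type $k$-surface. Let $N$ be the unit normal for which the shape operator $A:=\nabla N$ is positive definite, and orient $S$ accordingly. Any isometric immersion of an oriented surface satisfies this convention after composition, if necessary, with a reflection. We therefore only use orientation-preserving isometries from now on.

Let $\mathrm I$ denote the induced metric and let $H:=\mathrm{Tr}(A)$. The *Gauss map* $\phi_e:S\to\hat{\mathbb C}$ sends each point to the end-point of its normal ray. It is an orientation-preserving local diffeomorphism.

**Theorem 2.1.1, Smith**

*(A) Furnished with the complex structure pulled back by $\phi_e$, the surface $S$ is biholomorphic to $X\setminus P$, for some compact Riemann surface $X$ and some finite set $P$. The map $\phi_e$ extends holomorphically to $X$, and its local degree at each point of $P$ is the winding number of the corresponding end.*

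*(B) Conversely, let $\phi:X\to\hat{\mathbb C}$ be a ramified cover, unramified outside a finite set $P$, with $X\setminus P$ of hyperbolic type. Then there is a unique finite-type $k$-surface $e:X\setminus P\to\mathbb H^3$ with Gauss map $\phi$.*

*(C) The marked covers $(X,P,\phi)$ with given genus and given local degrees are locally parametrised by the images of the points of $P$. The corresponding immersions may be parametrised by a fixed surface so as to depend smoothly on these images.*

**Remark 2.1.1.** Parts (A) and (B) are Theorem 1.2.1 of [16], together with the description of the ends in [15]. Part (C) is contained in Section 1.3 and Theorem 5.2.5 of [17]. Smooth dependence is stated there in a space of $C^{2,\alpha}$ functions, and it holds in $C^\infty_{\rm loc}$ by interior elliptic regularity.

**2.2 - Marked Hurwitz spaces.** Fix a closed, oriented surface $\Sigma$ of genus $g$ and a subset $Q=\{q_1,\dots,q_\ell\}$, with $2g-2+\ell>0$. Let $\mathcal T$ denote the Teichmüller space of $(\Sigma,Q)$. It is a complex manifold of dimension $3g-3+\ell$, on which the pure mapping class group $\mathrm{Mod}$ of $(\Sigma,Q)$ acts properly discontinuously. Recall that an automorphism of a Riemann surface in $\mathcal T$ which is isotopic to the identity relative to $Q$ is trivial.

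Let $\underline m=(m_1,\dots,m_n)$ have *length* $n\ge\ell$. Consider tuples $(X,f,p_1,\dots,p_n,\phi)$, where

1. $f:\Sigma\to X$ is an orientation-preserving homeomorphism onto a Riemann surface,
2. the points $p_i$ are distinct, and $p_i=f(q_i)$ for $i\le\ell$, and
3. $\phi:X\to\hat{\mathbb C}$ is holomorphic, of local degree $m_i$ at each $p_i$, and unramified elsewhere.

Two tuples are identified whenever there is a biholomorphism which preserves the labelled points, preserves the markings up to isotopy relative to $Q$, and intertwines the maps to $\hat{\mathbb C}$ up to a Möbius map. Let $\mathcal H_{\underline m}$ denote the resulting space. The *degree* $d$ of $\underline m$ is that of $\phi$, and is given by the Riemann-Hurwitz formula
$$\sum_{i=1}^n(m_i-1)=2d+2g-2. \tag{2.1}$$

We recall the standard structure of $\mathcal H_{\underline m}$. Before dividing by the Möbius group, the values $\phi(p_1),\dots,\phi(p_n)$ are local holomorphic coordinates. Indeed, near $p_i$ we may write $\phi=\zeta^{m_i}+z_i$, and varying the $z_i$ yields a holomorphic family of covers. The topology is that of uniform convergence of the maps $\phi$, transported to a fixed surface by homeomorphisms which respect the labelled points and the markings. The Möbius group acts freely, since marked surfaces have no automorphisms, and properly, since $\phi$ is non-constant. Thus $\mathcal H_{\underline m}$ is either empty or a second countable complex manifold with
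$$\dim_{\mathbb C}\mathcal H_{\underline m}=n-3. \tag{2.2}$$

**2.3 - The source map and the Weyl map.** We define the *source map* $\sigma:\mathcal H_{\underline m}\to\mathcal T$ by
$$\sigma(X,f,p_1,\dots,p_n,\phi):=[X,f]. \tag{2.3}$$
It is holomorphic, by the universal property of Teichmüller space.

Now let $e:X\setminus P\to\mathbb H^3$ be the $k$-surface with Gauss map $\phi$. The ends of its induced metric are cusps. The conformal class of this metric therefore extends to a second complex structure on the topological surface $X$, and we denote the resulting Riemann surface by $X^e$. We define the *Weyl map* $w:\mathcal H_{\underline m}\to\mathcal T$ by
$$w(X,f,p_1,\dots,p_n,\phi):=[X^e,f]. \tag{2.4}$$
This is well-defined since, by uniqueness, composing $\phi$ with a Möbius map composes $e$ with the corresponding isometry.

By Theorem 2.1.1 and the absence of automorphisms, for every $y\in\mathcal T$, the fibre $\sigma^{-1}(y)$ is the set of meromorphic functions of type $\underline m$ on $y$, and the fibre $w^{-1}(y)$ is the set of $k$-realisations of type $\underline m$ of $y$.

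**Lemma 2.3.1**

*The map $w$ is smooth.*

**Proof:** By Part (C) of Theorem 2.1.1, the induced metrics locally form a smooth family $(\mathrm I_z)$ of complete metrics of finite area and of curvature $k-1$ over a fixed surface with $n$ punctures. Closed geodesics of such metrics are non-degenerate and unique in their free homotopy classes. By the implicit function theorem, their lengths are thus smooth functions of $z$.

A suitable finite set of length functions defines a real-analytic embedding of the Teichmüller space $\mathcal T_{g,n}$ into a euclidean space. The class of $\mathrm I_z$ in $\mathcal T_{g,n}$ therefore depends smoothly on $z$. The result follows upon composing with the holomorphic map $\mathcal T_{g,n}\to\mathcal T$ which forgets the last $n-\ell$ punctures. $\square$

We now recall the following result of [18].

**Theorem 2.3.2, Wolpert**

*Any two points of $\mathcal T$ are joined by a unique geodesic of the Weil-Petersson metric, and the hyperbolic length of any closed geodesic is a convex function along it.*

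Since the Weil-Petersson metric has negative curvature, this geodesic depends smoothly on its end-points. We define
$$h:\mathcal H_{\underline m}\times[0,1]\to\mathcal T \tag{2.5}$$
such that, for all $x$, the curve $t\mapsto h_t(x)$ is the Weil-Petersson geodesic from $h_0(x)=\sigma(x)$ to $h_1(x)=w(x)$. The map $h$ is smooth. The group $\mathrm{Mod}$ acts on $\mathcal H_{\underline m}$ by changing the marking, and $\sigma$, $w$ and $h$ are all equivariant under this action. We use the same symbols for these maps whatever the vector $\underline m$.

## 3 - Compactness.

**3.1 - Overview.** The main result of this section describes how $h$ fails to be proper.

**Theorem 3.1.1**

*Let $(x_j)$ be a sequence in $\mathcal H_{\underline m}$, and let $(t_j)$ be a sequence in $[0,1]$ converging to $t$. If $h_{t_j}(x_j)$ converges to $y\in\mathcal T$, then at least one of the following holds.*

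*(1) The sequence $(x_j)$ has a convergent subsequence.*

*(2) There exist a vector $\underline m'$ of length $n'$, with $\ell\le n'<n$ and of degree at most that of $\underline m$, and a point $x'\in\mathcal H_{\underline m'}$, such that $y=h_t(x')$.*

**Remark 3.1.1.** When $n=\ell$, the second alternative cannot occur. In every genus, the map which sends a finite-type $k$-surface with given winding numbers to its induced metric is therefore proper, and properly homotopic to the source map.

The key point is that a bound on the degree of the Gauss map forces the immersions to converge wherever their metrics do. It will follow that the two complex structures $X$ and $X^e$ always degenerate along the same curves.

**3.2 - Convergence of immersions.** We use the following local result, which is Théorème D of [6] (see also Theorem 4.2 of [13]).

**Theorem 3.2.1, Labourie**

*Let $U$ be a connected surface, and let $e_j:U\to\mathbb H^3$ be immersions whose induced metrics converge in $C^\infty_{\rm loc}$ to a metric of curvature greater than $-1$. Suppose that $e_j(p)$ remains bounded for some $p\in U$, and that the integrals of the mean curvatures remain bounded over every compact subset of $U$. Then a subsequence of $(e_j)$ converges in $C^\infty_{\rm loc}$ to an isometric immersion of the limit metric.*

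**Lemma 3.2.2**

*Let $(S,e)$ be a finite-type $k$-surface whose Gauss map has degree $d$. If $B\subseteq S$ is compact and $e(B)$ lies in a ball of radius $R$, then*
$$\int_B H\,\mathrm{dArea}\le4\pi d\,e^{2R}. \tag{3.1}$$

**Proof:** We work in the hyperboloid model. Let $o$ be the centre of the ball. The Gauss map is the projective class of the null vector $L:=e+N$, which satisfies $dL=de\circ(\mathrm{Id}+A)$. The section $\{\langle\cdot,o\rangle=-1\}$ of the light cone is a round sphere of unit radius. Since $L$ is null, the pull-back of its metric under $\phi_e$ is
$$\langle L,o\rangle^{-2}\,\mathrm I\big((\mathrm{Id}+A)\,\cdot\,,(\mathrm{Id}+A)\,\cdot\,\big).$$
Over $B$, we have $|\langle L,o\rangle|\le\cosh R+\sinh R=e^R$. Since $\det(\mathrm{Id}+A)=1+H+k$, computing areas yields
$$4\pi d\ \ge\ e^{-2R}\int_B(1+H+k)\,\mathrm{dArea},$$
and the result follows. $\square$

**Lemma 3.2.3**

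*Let $(S_j,e_j)$ be finite-type $k$-surfaces whose Gauss maps have degree $d$. Let $U$ be a connected, oriented surface identified with an open subset of each $S_j$. Suppose that the induced metrics converge in $C^\infty_{\rm loc}(U)$ to a complete metric of finite area. After passing to a subsequence and composing with isometries of $\mathbb H^3$, the maps $e_j|_U$ converge in $C^\infty_{\rm loc}$ to a finite-type $k$-surface $(U,e)$, whose Gauss map has degree at most $d$.*

**Proof:** Choose $p\in U$ and normalise so that $e_j(p)$ is a fixed point of $\mathbb H^3$. Since the metrics converge, the images of any compact subset of $U$ remain in a fixed ball. By Lemma 3.2.2 and Theorem 3.2.1, a subsequence converges to an isometric immersion $e$ of the limit metric.

The shape operator of $e$ is non-negative with determinant $k$, so that $(U,e)$ is a finite-type $k$-surface. The Gauss maps also converge in $C^\infty_{\rm loc}$. The area of $\phi_e$ over any compact subset of $U$ is thus at most $4\pi d$, which bounds its degree. $\square$

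**3.3 - Filling in the ends.** Lemma 3.2.3 gives no information over the complement of $U$. We now show that, when this complement consists of discs and points, it has no effect in Teichmüller space.

Let $U\subseteq\Sigma$ be an open set whose complement is the disjoint union of finitely many *pieces* $C_\alpha$, each of which is a point or a closed disc. Choose a point $a_\alpha$ in each piece.

**Lemma 3.3.1**

*Let $(c_j)$ be a sequence of complex structures on $\Sigma$ converging in $C^\infty_{\rm loc}(U)$ to a complex structure $c$ for which every end of $U$ is a puncture. Let $Y$ denote the compactification of $(U,c)$. Let $D_\alpha=\{|z|\le1\}$ be disjoint closed coordinate discs in $Y$ centred on the punctures. After passing to a subsequence, there are homeomorphisms $F_j:Y\to(\Sigma,c_j)$ such that*

*(1) $F_j$ is the identity outside the discs $D_\alpha$, and sends the centre of $D_\alpha$ to $a_\alpha$;*

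*(2) $F_j$ is quasiconformal, with dilatation tending to $1$;*

*(3) $F_j$ is holomorphic over $\{|z|<1/3\}$ in each disc; and*

*(4) $F_j$ converges to the identity locally uniformly over $U$.*

**Proof:** We treat each end separately and omit the index $\alpha$. The set $\Omega:=C\cup\{0<|z|<1\}$ is a Jordan domain in $\Sigma$. Let $u_j$ be a biholomorphism from $(\Omega,c_j)$ onto the unit disc $\mathbb D$ with $u_j(a)=0$.

Over $\{0<|z|<1\}$, the maps $u_j$ are bounded and injective, and they solve Beltrami equations whose coefficients tend to $0$ in $C^\infty_{\rm loc}$. By elliptic estimates, a subsequence converges in $C^\infty_{\rm loc}$ to a bounded holomorphic function $u$. This function extends across $z=0$, and is either injective or constant.

Each curve $u_j(\{|z|=r\})$ winds around $0$. The annulus between the curve $u_j(\{|z|=1/2\})$ and the unit circle has bounded modulus, since $c_j$ converges to $c$ uniformly over $\{1/2\le|z|\le1\}$. The diameters of these curves are therefore bounded below, and $u$ is injective. Letting $r$ tend to $0$, we also obtain $u(0)=0$.

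Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ for $|z|\le1/3$ and to $1$ for $|z|\ge2/3$. Denote
$$v_j:=\chi u_j+(1-\chi)u.$$
These maps take values in $\mathbb D$, and converge to $u$ in $C^1$ over $\{|z|\le2/3\}$. For $|z|\geq 2/3$, we have $v_j=u_j$. For large $j$, the map $v_j$ is thus a proper local diffeomorphism from $\{|z|<1\}$ to $\mathbb D$, and hence a diffeomorphism. Its dilatation tends to $1$.

We set $F_j:=u_j^{-1}\circ v_j$ over $\{|z|<1\}$, and extend it by the identity. Properties (1), (2) and (3) are then immediate. Property (4) holds because $u_j$ and $v_j$ both converge to the injective map $u$. $\square$

**3.4 - Degenerating sequences.** We are now ready to prove Theorem 3.1.1. We pass to subsequences without further comment. Let $e_j$ be the $k$-surface corresponding to $x_j$, let $\mathrm I_j$ be its induced metric, let $\phi_j$ be its Gauss map, and let $c_j$ be the complex structure that $\phi_j$ defines.

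**Step 1 - Limits of the components.** We apply the Mumford-Bers compactness theorem for hyperbolic surfaces of finite area (see, for example, Chapter IV of [5]). It allows us to identify all the surfaces with $S:=\Sigma\setminus P$, for a fixed set $P\supseteq Q$ of $n$ points, respecting orientations and labels, so that the following holds. There is a finite, possibly empty, union $\Gamma$ of disjoint, essential, non-peripheral simple closed curves in $S$ such that $\mathrm I_j$ converges in $C^\infty_{\rm loc}(S\setminus\Gamma)$ to a metric $\mathrm I_\infty$ which is complete and of finite area over every component.

Let $x_j'\in\mathcal H_{\underline m}$ denote the point obtained by using this identification as the marking. Then
$$x_j=\tau_j\cdot x_j' \tag{3.2}$$
for some $\tau_j\in\mathrm{Mod}$.

Lemma 3.2.3 applies to each component $U$ of $S\setminus\Gamma$ and yields a finite-type $k$-surface $(U,e_U)$. The structures $c_j$ are unchanged by isometries of $\mathbb H^3$. They therefore converge in $C^\infty_{\rm loc}(U)$ to the complex structure $c_U$ defined by the Gauss map $\phi_U$ of $e_U$. By Part (A) of Theorem 2.1.1, *every end of $U$ is a puncture for both $\mathrm I_\infty$ and $c_U$.*

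**Step 2 - Every curve of $\Gamma$ bounds a disc in $\Sigma$ containing at most one point of $Q$.** Suppose the contrary. Some curve $\gamma$ of $\Gamma$ is then essential and non-peripheral in $\Sigma\setminus Q$. Let $U$ be a component of $S\setminus\Gamma$ adjacent to $\gamma$. For each of $\mathrm I_\infty$ and $c_U$, the corresponding end of $U$ contains relatively compact annuli, homotopic to $\gamma$, of arbitrarily large modulus.

By the Schwarz lemma, the hyperbolic length of $\gamma$ thus tends to $0$ both at $w(x_j')$ and at $\sigma(x'_j)$. By Theorem 2.3.2, it also tends to $0$ at $h_{t_j}(x_j')$. By (3.2) and equivariance, the systole of $h_{t_j}(x_j)$ tends to $0$. This is absurd, since this sequence converges in $\mathcal T$.

**Step 3 - The main component.** Any two of the discs given by Step 2 are nested or disjoint. Indeed, they would otherwise cover $\Sigma$, forcing $g=0$ and $\ell\le2$. Let $U$ be the complement in $\Sigma$ of the union of $P$ and the maximal discs. Then $U$ is a component of $S\setminus\Gamma$, and its complement consists of $n'$ pieces, each containing at most one point of $Q$.

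Since the curves of $\Gamma$ are essential and non-peripheral in $S$, each disc contains at least two points of $P$. Hence $\ell\le n'\le n$, and $n'=n$ if and only if $\Gamma$ is empty.

In each piece $C_\alpha$, choose a point $a_\alpha$, taking it to be the point of $Q$ if there is one. Choose disjoint open discs $B_\alpha\supseteq C_\alpha$. Let $f'$ be a homeomorphism from $\Sigma$ to the end compactification of $U$ which is the identity outside these discs and which sends each $a_\alpha$ to the corresponding end. By Alexander's trick, these properties determine $f'$ up to isotopy relative to $Q$.

The surface $(U,e_U)$, marked by $f'$, defines a point $x'$ of $\mathcal H_{\underline m'}$. Here $\underline m'$ is its vector of winding numbers, listed starting with the $\ell$ ends which correspond to $Q$. By Lemma 3.2.3, the degree of $\underline m'$ is at most that of $\underline m$.

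We now apply Lemma 3.3.1 twice, with coordinate discs lying inside the $B_\alpha$: first to the structures $c_j$, and then to the conformal structures of the metrics $\mathrm I_j$. In both cases, $F_j^{-1}$ is isotopic to $f'$ relative to $Q$, so that
$$\sigma(x_j')\to\sigma(x')\quad\text{and}\quad w(x_j')\to w(x').$$
It follows that $h_{t_j}(x'_j)$ converges to $h_t(x')$. However, $\tau_j\cdot h_{t_j}(x_j')$ converges to $y$. By proper discontinuity, we may suppose that $\tau_j=\tau$ is constant, and therefore
$$y=h_t(\tau\cdot x').$$
If $\Gamma$ is non-empty, this is Alternative (2).

**Step 4 - The case where $\Gamma$ is empty.** It remains to exclude bubbling inside the cusps. We have $U=S$, and we label its ends by the points of $P$. Let $F_j$ be the maps given by Lemma 3.3.1 for the structures $c_j$. After the normalisation of Lemma 3.2.3, the maps
$$\psi_j:=\phi_j\circ F_j$$
converge to $\phi_U$ locally uniformly away from the punctures.

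In the coordinate disc $\{|z|<1/3\}$ about the $i$'th puncture, $\psi_j$ is holomorphic. It has local degree $m_i$ at the origin and is unramified elsewhere. Let $\mathcal S$ denote the schwarzian derivative. The function $z^2\mathcal S\psi_j$ is then holomorphic over this disc, and its value at the origin is $(1-m_i^2)/2$. These functions converge to $z^2\mathcal S\phi_U$ uniformly over the circle $\{|z|=1/4\}$. By Cauchy's formula, they also converge at the origin. Hence $m_i'=m_i$ for all $i$ and, by (2.1), $\phi_U$ has the same degree $d$ as $\phi_j$.

Choose $b\in\mathbb C$ which is not the image under $\phi_U$ of any puncture. Choose $r<1/3$ such that none of the discs $\{|z|\le r\}$ meets $\phi_U^{-1}(b)$. The map $\phi_U$ takes the value $b$ at $d$ distinct unramified points outside these discs. By locally uniform convergence, for large $j$, so does $\psi_j$. Since $\phi_j$ has degree $d$, it follows that $\psi_j$ omits $b$ over each of these discs.

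The functions $1/(\psi_j-b)$ are therefore holomorphic over $\{|z|\le r\}$. They converge uniformly over its boundary, and so over the whole disc by the maximum principle. Thus $\psi_j$ converges uniformly to $\phi_U$. Since $F_j$ respects the labelled points and the markings, $x_j'$ converges to $x'$ in $\mathcal H_{\underline m}$, and $x_j$ converges to $\tau\cdot x'$. This is Alternative (1), and the proof of Theorem 3.1.1 is complete. $\square$

## 4 - Counting and existence.

**4.1 - Overview.** Denote
$$n_0:=\ell+3g. \tag{4.1}$$
By (2.2), the space $\mathcal H_{\underline m}$ has the same dimension as $\mathcal T$ precisely when $\underline m$ has length $n_0$. Define
$$\mathcal Z:=\bigcup_{\underline m'}h\big(\mathcal H_{\underline m'}\times[0,1]\big), \tag{4.2}$$
where the union is taken over all vectors $\underline m'$ of length at least $\ell$ and strictly less than $n_0$.

**Lemma 4.1.1**

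*The set $\mathcal Z$ has measure zero in $\mathcal T$.*

**Proof:** For each such $\underline m'$, the real dimension of $\mathcal H_{\underline m'}\times[0,1]$ is at most
$$2(n_0-4)+1=\dim_{\mathbb R}\mathcal T-1.$$
Since $h$ is smooth, and since there are only countably many such vectors, the result follows. $\square$

We will say that $y\in\mathcal T$ is *generic* whenever it lies outside $\mathcal Z$ and, for every $\underline m$ of length $n_0$, it is a regular value of each of $\sigma$, $w$ and $h$. By Lemma 4.1.1 and Sard's theorem, almost every point of $\mathcal T$ is generic.

**4.2 - The counting formula.** Let $\underline m$ have length $n_0$, and orient $\mathcal H_{\underline m}$ and $\mathcal T$ by their complex structures. At any regular point $x$ of $w$, we define $\epsilon(x)$ to be the sign of the Jacobian of $w$.

**Proof of Theorem 1.1.2:** Let $y$ be generic. Since $y\notin\mathcal Z$, the second alternative of Theorem 3.1.1 cannot occur, and the set $h^{-1}(y)\subseteq\mathcal H_{\underline m}\times[0,1]$ is compact. By regularity, it is a compact, oriented, one-dimensional manifold with boundary
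$$\big(\sigma^{-1}(y)\times\{0\}\big)\cup\big(w^{-1}(y)\times\{1\}\big).$$
Both fibres are therefore finite, and they have the same signed cardinality. Since $\sigma$ is holomorphic, every point of $\sigma^{-1}(y)$ counts positively. Thus
$$\sum_{x\in w^{-1}(y)}\epsilon(x)=\#\sigma^{-1}(y), \tag{4.3}$$
which is (1.2). $\square$

**4.3 - Existence in arbitrary genus.** Let $\mathcal V$ denote the set of vectors $\underline m$ of length between $\ell$ and $n_0$ and of degree at most $g+1$. By (2.1), this set is finite.

**Lemma 4.3.1**

*The sets $\sigma(\mathcal H_{\underline m})$, for $\underline m\in\mathcal V$, cover $\mathcal T$.*

**Proof:** Let $(X,Q)$ represent a point of $\mathcal T$. If $\ell\ge1$, let $q$ be a point of $Q$. By the Riemann-Roch theorem, there is a non-constant meromorphic function $\phi$ whose only pole is $q$, of order $d\le g+1$. If $\ell=0$, then $g\ge2$, and we let $q$ be a Weierstrass point, so that there is such a function with $d\le g$.

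In either case, by (2.1), the number of ramification points of $\phi$ distinct from $q$ is at most
$$(2d+2g-2)-(d-1)=2g-1+d.$$
This is at most $3g$ in the first case, and at most $3g-1$ in the second. In both cases, $\phi$ has at most $3g$ ramification points outside $Q$, and the result follows. $\square$

**Proof of Theorem 1.1.1:** Denote
$$\mathcal W:=\bigcup_{\underline m\in\mathcal V}w(\mathcal H_{\underline m}).$$
Let $y$ be generic. By Lemma 4.3.1, $y\in\sigma(\mathcal H_{\underline m})$ for some $\underline m\in\mathcal V$. Since $y\notin\mathcal Z$, this vector has length $n_0$. By (4.3), the fibre $w^{-1}(y)$ is non-empty. It follows that $\mathcal W$ is dense in $\mathcal T$.

We now show that $\mathcal W$ is closed. Since $\mathcal V$ is finite, it suffices to consider a convergent sequence $(w(x_j))$ with all $x_j$ in the same space $\mathcal H_{\underline m}$. By Theorem 3.1.1 with $t_j=1$, its limit lies either in $w(\mathcal H_{\underline m})$, or in $w(\mathcal H_{\underline m'})$ for some $\underline m'$ of smaller length and no greater degree. In the second case, $\underline m'$ also lies in $\mathcal V$.

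Hence $\mathcal W=\mathcal T$. That is, every $(X,Q)$ has a $k$-realisation with at most $\ell+3g$ ends, which proves existence.

Finally, suppose that $X\setminus P$ immerses isometrically in $\mathbb H^3$ for some $P\supseteq Q$ with $\#(P\setminus Q)<3g$. This immersion is a finite-type $k$-surface with fewer than $n_0$ ends, so that $(X,Q)$ lies in $\mathcal Z$. Optimality now follows by Lemma 4.1.1. $\square$

**Remark 4.3.1.** The proof also shows that the Gauss map of the immersion in Theorem 1.1.1 may be taken to have degree at most $g+1$.

**4.4 - Explicit counts.** We use the following two results of enumerative geometry. The first is due to Scherbak [12], the case of simple critical points being due to Goldberg [4]. The second is the formula of Castelnuovo, established for general curves by Griffiths & Harris [8].

**Theorem 4.4.1, Goldberg, Scherbak**

*Suppose that $\underline m$ satisfies (1.4). For $(p_1,\dots,p_n)$ outside a proper algebraic subset of $\hat{\mathbb C}^n$, the number of rational functions, up to post-composition with Möbius maps, of local degree $m_i$ at each $p_i$ and unramified elsewhere, is $K(\underline m)$.*

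**Theorem 4.4.2, Castelnuovo, Griffiths & Harris**

*For even $g\geq 2$, a general compact Riemann surface of genus $g$ carries exactly $g!/\big((g/2)!\,(g/2+1)!\big)$ pencils of degree $g/2+1$.*

**Proof of Theorem 1.2.1:** Here $g=0$ and $n=\ell=n_0$, and $\mathcal T$ is the space of marked, complete metrics of finite area and of curvature $k-1$ on $S$. Condition (1.4) is necessary, by (2.1) and since no local degree of the Gauss map exceeds its degree.

Suppose now that (1.4) holds. The highest weights $m_i-1$ then have even sum, and none exceeds the sum of the others. By the Clebsch-Gordan rule, $K(\underline m)>0$. By Theorems 1.1.2 and 4.4.1, for almost every $y$, the fibre $w^{-1}(y)$ is finite, of signed cardinality $K(\underline m)$. In particular, $w$ has dense image.

By Remark 3.1.1, $w$ is proper. Its fibres are therefore compact and its image is closed, so that $w$ is surjective. This completes the proof. $\square$

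**Proof of Theorem 1.3.1:** Here $\ell=0$, and $\underline m=(2,\dots,2)$ has length $3g$. By (2.1), its degree is $g/2+1$. Let $X$ be generic, and general in the sense of Theorem 4.4.2.

Every pencil of this degree on $X$ is free of base points and simply ramified. Indeed, its moving part would otherwise define a meromorphic function with fewer than $3g$ ramification points, and $X$ would lie in $\mathcal Z$. Thus $\#\sigma^{-1}(X)$ is equal to $(3g)!$ times the number (1.5), the factor $(3g)!$ accounting for the labelling of the ramification points.

The symmetric group acts on $\mathcal H_{\underline m}$ by relabelling. This action is holomorphic, it is free since marked surfaces have no automorphisms, and it leaves $w$ invariant. It therefore preserves the signs $\epsilon$, and the result follows upon dividing (4.3) by $(3g)!$. $\square$

## A - Bibliography.

[1] Alexandrov A. D., *Selected works, Part II: Intrinsic geometry of convex surfaces*, Chapman & Hall/CRC, (2006)

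[2] Bonsante F., Mondello G., Schlenker J. M., A cyclic extension of the earthquake flow II, *Ann. Sci. Ec. Norm. Supér.*, **48**, no. 4, (2015), 811–859

[3] Garsia A. M., An imbedding of closed Riemann surfaces in Euclidean space, *Comment. Math. Helv.*, **35**, (1961), 93–110

[4] Goldberg L., Catalan numbers and branched coverings by the Riemann sphere, *Adv. Math.*, **85**, (1991), 129–144

[5] Hummel C., *Gromov's compactness theorem for pseudo-holomorphic curves*, Progress in Mathematics, **151**, Birkhäuser, (1997)

[6] Labourie F., Immersions isométriques elliptiques et courbes pseudo-holomorphes, *J. Diff. Geom.*, **30**, (1989), 395–424

[7] Luo F., Luo Y., Rao Z., A rigidity theorem for convex sets in hyperbolic 3-space, arXiv:2602.23558

[8] Griffiths P., Harris J., On the variety of special linear systems on a general algebraic curve, *Duke Math. J.*, **47**, (1980), 233–272

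[9] McDuff D., Salamon D., *J-holomorphic curves and symplectic topology*, Colloquium Publications, **52**, Amer. Math. Soc., (2012)

[10] Pirola G. P., Algebraic curves and non rigid minimal surfaces in the Euclidean space, *Pacific J. Math.*, **183**, (1998), 333–357

[11] Rivin I., Intrinsic geometry of convex ideal polyhedra in hyperbolic 3-space, in *Analysis, algebra, and computers in mathematical research*, Dekker, (1994), 275–291

[12] Scherbak I., Rational functions with prescribed critical points, *Geom. Funct. Anal.*, **12**, (2002), 1365–1380

[13] Schlenker J. M., The Weyl problem for unbounded convex domains in $\mathbb H^3$, arXiv:2106.02101

[14] Schlenker J. M., Equivariant isometric immersions of surfaces in hyperbolic space, arXiv:2609.32300

[15] Smith G., Pointed $k$-surfaces, *Bull. Soc. Math. France*, **134**, no. 4, (2006), 509–557

[16] Smith G., On an Enneper-Weierstrass-type representation of constant Gaussian curvature surfaces in 3-dimensional hyperbolic space, arXiv:1404.5006

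[17] Smith G., On the asymptotic geometry of finite-type $k$-surfaces in three-dimensional hyperbolic space, arXiv preprint, (2019)

[18] Wolpert S., Geodesic length functions and the Nielsen problem, *J. Diff. Geom.*, **25**, (1987), 275–296

[19] Zhao X., The Weyl problem for planar CBB$(-1)$ surfaces in hyperbolic 3-space, arXiv:2610.35744
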